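# Morse Relations for massive particles and photons by causal polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Morse Relations of Giannoni, Masiello and Piccione for the timelike geodesics of prescribed proper time, and for the light rays, that join an event to a timelike curve in a strongly causal space-time. The constraint on the speed of the trial curves is relaxed to an inequality, which reduces the problem to a finite dimensional one on causal polygons. Massive particles and photons are treated together, with no limit process.

## 1. Introduction

In General Relativity a freely falling particle follows a timelike geodesic, and a photon follows a lightlike one. Up to time reversal, counting the lightlike geodesics from an event to a worldline means counting the images of a source seen through a gravitational lens. By the Fermat principle of Kovner [K] and Perlick [Pe], these geodesics are the stationary points of the arrival time. Giannoni, Masiello and Piccione [GMP1] related their number to the topology of the space of trial curves, both for photons and for massive particles. The purpose of this paper is to give a simpler proof of their result.

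Let $(\mathcal M,\langle\cdot,\cdot\rangle)$ be a smooth Lorentzian manifold without boundary, of dimension at least $2$, time oriented by a timelike field $Y$. We call a vector $v$ *causal* if $\langle v,v\rangle\le0$ and $\langle v,Y\rangle\le0$. Thus causal vectors are future pointing or zero. An absolutely continuous curve is causal if its velocity is causal almost everywhere, and $J^+(p)$ denotes the causal future of $p$.

Fix an event $p$ and a curve $\gamma:\mathbb R\to\mathcal M$ such that
$$\gamma\text{ is }C^2,\text{ injective, timelike, future pointing},\qquad p\notin\gamma(\mathbb R),\qquad \gamma(\mathbb R)\not\subset J^+(p).\tag{1.1}$$
For $\epsilon\ge0$, the space of trial curves is
$$\mathcal L=\{z\in H^{1,2}([0,1],\mathcal M):\ z\text{ causal},\ \langle\dot z,\dot z\rangle=-\epsilon^2\text{ a.e.},\ z(0)=p,\ z(1)\in\gamma(\mathbb R)\},$$
with the $H^{1,2}$ topology. In the notation of [GMP1] it is $\mathcal L^+_{p,\gamma,\epsilon}$ if $\epsilon>0$ and $\mathcal L^+_{p,\gamma}$ if $\epsilon=0$. The *arrival time* is $\tau(z)=\gamma^{-1}(z(1))$. We write $\mathcal G$ for the set of geodesics in $\mathcal L$.

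**Definition 1.1.** The *multiplicity* of a point $z(s)$, $s>0$, of a geodesic $z$ is the dimension of the space of Jacobi fields along $z$ that vanish at $0$ and at $s$. The point is *conjugate* to $z(0)$ if its multiplicity is positive. The *geometric index* $\mu(z)$ is the sum of the multiplicities over $s\in\,]0,1]$.

**Theorem 1.2.** *Let $\mathcal M$ be strongly causal, let $\gamma$ satisfy (1.1), and let $\epsilon\ge0$. Assume that:*

1) *for every $z\in\mathcal G$, the point $z(1)$ is not conjugate to $p$ along $z$;*

2) *$\tau$ is pseudo-coercive: for every $c\in\mathbb R$, the curves $z\in\mathcal L$ with $\tau(z)\le c$ lie in a compact set $K_c\subset\mathcal M$.*

*Then for every field $\mathcal K$ there is a formal series $S(r)$, with coefficients in $\mathbb N\cup\{+\infty\}$, such that*
$$\sum_{z\in\mathcal G}r^{\mu(z)}=\sum_{q\ge0}\dim H_q(\mathcal L;\mathcal K)\,r^q+(1+r)S(r).\tag{1.2}$$

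For $\epsilon>0$ this is Theorem 1.3 of [GMP1], and for $\epsilon=0$ it is Theorem 1.5 there.

The proof in [GMP1] constructs local minimizers of $\tau$ by Ekeland's principle and a Palais–Smale argument. It then uses a shortening flow and Morse theory on a Hilbert manifold. Light rays are reached by letting $\epsilon\to0$, which requires the stability of the Maslov index. The later paper [GMP2] treats light rays directly, and also allows a convex boundary, which we do not consider. It still combines shortening with an infinite dimensional analysis near the geodesics, and its authors remark that they could not adapt Milnor's finite dimensional scheme there. One difficulty is that $\mathcal L$ is not a $C^1$ submanifold when $\epsilon=0$; see the recent survey [CJ].

Our proof needs no differentiable structure on $\mathcal L$. We replace the condition $\langle\dot z,\dot z\rangle=-\epsilon^2$ by $\langle\dot z,\dot z\rangle\le-\epsilon^2$ (Section 2). The inequality survives when an arc is replaced by its chord, so we can pass to inscribed polygons (Section 3). The arrival time is then a function of finitely many variables subject to inequality constraints. Its Lagrange multipliers are nonnegative, and this sign forces a critical polygon to be an unbroken geodesic (Section 4). The usual cell attachment argument concludes the proof (Section 5).

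Several ingredients are borrowed.

- The approximation by broken geodesics and the local modification of a function at a critical point follow Milnor [Mi].
- Broken geodesics adapted to a time function were used in Lorentzian Morse theory by Uhlenbeck [U] and Woodhouse [W].
- Sliding a curve along a timelike flow to adjust its speed is a device from [GMP1, Section 5].
- Lifting timelike geodesics to light rays in one more dimension is used in [CJM] for stationary space-times.
- Morse theory under inequality constraints is developed in [JJT] and [GJR]. We prove the small part of it that we need.

The geometric results used without proof are the variation formulas for the action and the classical facts (F1)–(F3) stated below. No result of [GMP1] or [GMP2] is used.

## 2. Relaxing the constraint on the speed

Fix a complete Riemannian metric on $\mathcal M$, with norm $|\cdot|$ and distance $d$. Choose a fibrewise star-shaped open neighborhood of the zero section of $T\mathcal M$ that $v\mapsto(x,\exp_xv)$ maps diffeomorphically onto an open neighborhood $W$ of the diagonal. Here $\exp$ is the Lorentzian exponential map. For $(x,y)\in W$, the corresponding geodesic $[x,y]:[0,1]\to\mathcal M$ is the *chord* from $x$ to $y$. It depends smoothly on $(x,y)$ and contains no point conjugate to $x$.

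**(F1)** ([ON, Chapter 5]; [M3, Theorem 6] for absolutely continuous curves.) For every compact $K$ there are $\delta,A>0$ with the following properties. If $x\in K$ and $d(x,y)\le\delta$, then $(x,y)\in W$ and $[x,y]$ has Riemannian speed at most $A\,d(x,y)$. If a causal curve from $x\in K$ to $y$ has Riemannian length at most $\delta$, then $[x,y]$ is causal and its Lorentzian length is at least that of the curve. If that curve is a geodesic, it is an affine reparameterization of $[x,y]$.

**(F2)** ([M1]; [ON, Chapter 14].) Consider a sequence of causal curves that start in a compact set, are parameterized by Riemannian arc length, and have lengths tending to $+\infty$. A subsequence converges locally uniformly to a future inextendible causal curve. In a strongly causal manifold, no future inextendible causal curve lies in a compact set.

By strong causality, $\gamma(t)$ has a causally convex neighborhood that misses $\gamma(t\pm\eta)$, for any $\eta>0$. Hence $\gamma$ is an embedding and $\tau$ is continuous. After translating the parameter, we assume that $\gamma(0)\notin J^+(p)$. Then $\tau>0$ on all causal curves from $p$ to $\gamma$.

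Fix $c>0$ and a compact set $K$ containing $K_c$, $p$ and $\gamma([0,c])$. Set
$$\mathcal C=\{z\in H^{1,2}([0,1],\mathcal M):\ z\text{ causal},\ \langle\dot z,\dot z\rangle\le-\epsilon^2\text{ a.e.},\ z(0)=p,\ z(1)\in\gamma([0,c])\}.$$
A superscript $b$ will always denote the strict sublevel $\{\tau<b\}$.

**Lemma 2.1.** *Let $z$ be a causal curve from $p$ to $\gamma([0,c])$. If $\epsilon>0$, assume that $z$ is timelike a.e. and has Lorentzian length at least $\epsilon$. Then $z$ lies in $K$. In particular, all curves of $\mathcal C$ lie in $K$.*

**Proof.** Let $q$ be a point of $z$. By (F1), inscribe in $z$ a causal broken geodesic with a vertex at $q$. If $\epsilon>0$, it is timelike and has length at least $\epsilon$.

Cut its timelike sides into small pieces. Each piece lies in a timelike surface with null coordinates $(y_1,y_2)$, and joins opposite corners of a coordinate rectangle with $\dot y_1,\dot y_2>0$. Interpolate linearly, in these coordinates, between the piece and a path along two edges of the rectangle. The intermediate curves are timelike, the final one is lightlike, and the length varies continuously.

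Do this on all the pieces at once. We obtain a piecewise smooth curve through $q$, with the endpoints of $z$, which is lightlike if $\epsilon=0$ and timelike of length exactly $\epsilon$ if $\epsilon>0$. After reparameterization it belongs to $\mathcal L$, so $q\in K_c$. $\square$

The next lemma is known: it follows from [M2, Theorem 1] and [BS]. We include a direct proof, in the spirit of [FS].

**Lemma 2.2.** *There is a smooth function $T$ on an open set $U\supset K$ such that $T(p)=0$ and $dT(v)\ge|v|$ for every causal $v\in TU$.*

**Proof.** The cones of the metrics $\langle v,v\rangle_n=\langle v,v\rangle-\frac1n\langle v,Y\rangle^2$ are strictly wider than the given cones, and decrease to them. Let $U_n$ be the open $\frac1n$-neighborhood of $K$. Call a piecewise smooth curve *$n$-admissible* if it lies in $U_n$ and is future timelike for $\langle\cdot,\cdot\rangle_n$.

For some $n$, the $n$-admissible curves have bounded Riemannian length. Otherwise the first part of (F2) would give a future inextendible curve in $K$ that is causal for every $\langle\cdot,\cdot\rangle_n$, hence causal. This contradicts the second part.

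Fix such an $n$. Let $T_0(x)$ be the supremum of the Riemannian lengths of the $n$-admissible curves ending at $x\in U_n$. This function is bounded and lower semicontinuous, and it increases along each $n$-admissible curve by at least the length of the curve.

To smooth it, embed $\mathcal M$ in $\mathbb R^k$ with tubular projection $\Pi$. Choose an open $U\supset K$ with compact closure in $U_n$. For all small $e\in\mathbb R^k$, the map $x\mapsto\Pi(x+e)$ is $C^1$-close to the identity on $\overline U$. It therefore sends smooth future timelike curves in $U$ to $n$-admissible curves of at least half the length. If $\rho\ge0$ is a mollifier with small support, the smooth function
$$T(x)=2\int T_0(\Pi(x+e))\,\rho(e)\,de$$
thus satisfies $dT(v)\ge|v|$ for future timelike $v$, and by continuity for causal $v$. Finally, subtract $T(p)$. $\square$

So $\nabla T$ is timelike, and *the Riemannian length of a causal curve in $U$ is at most the increment of $T$ along it.*

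**Proposition 2.3.** *For every $b\le c$, $\mathcal L^b$ is a deformation retract of $\mathcal C^b$.*

**Proof.** By a partition of unity, choose a future timelike $C^1$ vector field $X$ with $|X|=1$ that is tangent to $\gamma$ along $\gamma([0,c])$. Its flow $\Phi_\theta$ is complete. Write $v=v^0X+v^\perp$ with $\langle v^\perp,X\rangle=0$, and set
$$F(v)=-v^0+\sqrt{\frac{\langle v^\perp,v^\perp\rangle+\epsilon^2}{-\langle X,X\rangle}},\qquad G(\theta,v)=F(d\Phi_\theta\,v).$$
The vector $v+\lambda X$ is causal with square at most $-\epsilon^2$ if and only if $\lambda\ge F(v)$. Its square equals $-\epsilon^2$ when $\lambda=F(v)$.

The function $G$ is continuous. For bounded $\theta$ and for $v$ based in $K$, both $|G|$ and the Lipschitz constant of $G$ in $\theta$ are $O(1+|v|)$. Indeed, the square root is a Euclidean norm in a local $C^1$ orthonormal frame, and $d\Phi_\theta v$ solves a linear equation in $\theta$ with continuous coefficients.

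For $z\in\mathcal C^b$ and $\sigma\in[0,1]$, consider the maximal solution of
$$\dot\theta=G(\theta,\dot z)-(1-\sigma)\,G(0,\dot z),\qquad\theta(0)=0,\tag{2.1}$$
and put $w(s)=\Phi_{\theta(s)}(z(s))$. Then $\dot w=d\Phi_\theta\dot z+\dot\theta X$. Since $G(0,\dot z)\le0$, we have
$$G(\theta,\dot z)\ \le\ \dot\theta\ \le\ G(\theta,\dot z)-G(0,\dot z).$$
The first inequality shows that $w$ is causal with $\langle\dot w,\dot w\rangle\le-\epsilon^2$. The second, with Gronwall's Lemma, shows that $\theta\le0$.

Now follow $w|_{[0,s]}$, then the flow line from $w(s)$ to $z(s)$, then $z|_{[s,1]}$. By Lemma 2.1 this curve lies in $K$. Its middle part has Riemannian length $|\theta(s)|$, so $|\theta(s)|\le\max_KT$. Hence the solution exists on $[0,1]$.

The endpoint $w(1)$ is obtained by flowing backwards from $z(1)$. This flow line follows $\gamma$, and it cannot reach $\gamma(0)$, because $w(1)\in J^+(p)$ and $\gamma(0)\notin J^+(p)$. Thus $w\in\mathcal C$ and $\tau(w)\le\tau(z)$.

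Suppose that $(\sigma_n,z_n)\to(\sigma,z)$. By continuity and linear growth of $G$, we have $G(\theta,\dot z_n)\to G(\theta,\dot z)$ and $G(0,\dot z_n)\to G(0,\dot z)$ in $L^2$. Gronwall's Lemma gives $\theta_n\to\theta$ uniformly, and then (2.1) gives $\dot\theta_n\to\dot\theta$ in $L^2$. So $w$ depends continuously on $(\sigma,z)$ in $H^{1,2}$.

Finally, $w=z$ if $\sigma=0$ or if $z\in\mathcal L$, and $w\in\mathcal L$ if $\sigma=1$. $\square$

## 3. Causal polygons

Take $\delta$ and $A$ from (F1), and an integer $N\ge2$ with $\max_KT\le N\delta$. A *polygon* is a list $x=(x_0,\dots,x_N;s_0,\dots,s_N)$ of vertices $x_i\in U$ and real numbers $s_i$ such that:

- $x_0=p$ and $x_N=\gamma(t)$ for some $t$, which we denote by $\tau(x)$;
- $T(x_N)>0$ and $T(x_i)=\frac iN\,T(x_N)$;
- the chords $\alpha_i=[x_{i-1},x_i]$ are defined and lie in $U$;
- $s_0=0$ and $s_N=1$; the other $s_i$ are free if $\epsilon>0$, and equal to $i/N$ if $\epsilon=0$.

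Since $dT\ne0$, the polygons form a finite dimensional $C^2$ manifold $\mathcal N$ on which $\tau$ is a $C^2$ submersion. Define
$$\ell_i=s_i-s_{i-1},\qquad g_i=\tfrac12\big(\langle\dot\alpha_i,\dot\alpha_i\rangle+\epsilon^2\ell_i^2\big),\qquad i=1,\dots,N,$$
$$\mathcal D=\{x\in\mathcal N:\ g_i\le0,\ \ell_i\ge0\text{ for all }i\},\qquad \mathcal B=\{x\in\mathcal D:\ \ell_i>0\text{ for all }i\}.$$
The sides of a polygon in $\mathcal D$ are nonconstant and future pointing, because $T(x_i)>T(x_{i-1})$.

For $x\in\mathcal B$ with $\tau(x)\le c$, let $\iota(x)$ be the broken geodesic that runs through $\alpha_i$ during $[s_{i-1},s_i]$. Since $g_i\le0$, it belongs to $\mathcal C$. The map $\iota$ is continuous and preserves $\tau$.

**Proposition 3.1.** *The set $\mathcal B\cap\{\tau\le c\}$ has compact closure in $\mathcal N$. For every $b\le c$, the map $\iota:\mathcal B^b\to\mathcal C^b$ is a homotopy equivalence.*

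**Proof.** For $x\in\mathcal B$ with $\tau(x)\le c$, the sides lie in $K$ by Lemma 2.1. Moreover
$$d(x_{i-1},x_i)\le\delta,\qquad s_i\in[0,1],\qquad\tau(x)\in[0,c],\qquad T(x_N)\ge d\big(p,\gamma([0,c])\big)>0.$$
These closed conditions define a compact subset of $\mathcal N$.

Let $z\in\mathcal C$ and $\sigma\in[0,1]$. Since $d(z(s),z(s'))\le|T(z(s))-T(z(s'))|$, there is a unique point $x_i$ of $z$ with
$$T(x_i)=\tfrac iN\,T(z(\sigma)),$$
and it depends continuously on $(\sigma,z)$. If $\epsilon>0$, then $T\circ z$ is strictly increasing. In this case let $s_i$ be the instant at which $z(s_i)=x_i$; it is also continuous in $(\sigma,z)$. If $\epsilon=0$, put $s_i=\sigma i/N$.

Define $H(\sigma,z)$ to be the curve that runs through $[x_{i-1},x_i]$ during $[s_{i-1},s_i]$, for each $i$, and agrees with $z$ on $[\sigma,1]$. The arcs of $z$ that have been replaced have Riemannian length at most $\delta$. By (F1) their chords are causal, with Lorentzian length at least $\epsilon(s_i-s_{i-1})$. Hence $H(\sigma,z)\in\mathcal C$, and its arrival time is that of $z$.

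The map $H$ is continuous for $\sigma>0$, where the $s_i$ are distinct. Continuity at $\sigma=0$, where $H(0,z)=z$, follows from the estimate
$$\int_0^\sigma|\partial_sH(\sigma,z)|^2ds\le A^2\sum_i\frac{d(x_{i-1},x_i)^2}{s_i-s_{i-1}}\le A^2N\int_0^\sigma|\dot z|^2ds.$$
The last step is the Cauchy–Schwarz inequality, applied on each $[s_{i-1},s_i]$ if $\epsilon>0$ and on $[0,\sigma]$ if $\epsilon=0$.

The curve $H(1,z)$ lies in $K\subset U$. So for $\sigma=1$ the data $(x_i;s_i)$ form a polygon $\pi(z)\in\mathcal B$. We have $\pi\circ\iota=\mathrm{id}$ and $\iota\circ\pi=H(1,\cdot)$, and all these maps preserve $\tau$. $\square$

## 4. The Fermat principle and the Index Theorem for polygons

The set $\mathcal D$ is defined by the *constraints* $g_i\le0$ and $-\ell_i\le0$. A constraint is *active* at a point if equality holds there. We call $x\in\mathcal D$ *critical* if
$$\lambda_0\,d\tau+\sum_{i=1}^N\lambda_i\,dg_i-\sum_{i=1}^N\nu_i\,d\ell_i=0\quad\text{at }x\tag{4.1}$$
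for some nonnegative multipliers, not all zero, such that the multipliers of the inactive constraints vanish.

We shall use the classical Morse Index Theorem for lightlike geodesics.

**(F3)** ([BEE, Section 10.3].) Let $y$ be a lightlike geodesic on a compact interval, and let $E=\dot y^\perp/\mathbb R\dot y$. The index form
$$I(\zeta,\zeta)=\int\big(\langle D_s\zeta,D_s\zeta\rangle-\langle R(\zeta,\dot y)\dot y,\zeta\rangle\big)\,ds$$
descends to the piecewise smooth sections of $E$ that vanish at both ends. There its index is the number of interior points conjugate to the initial point, counted with multiplicity. Its nullity is the multiplicity of the final point.

**Proposition 4.1.** *The map $\pi$ is a bijection from $\mathcal G\cap\{\tau\le c\}$ onto the set of critical points of $\mathcal D$ with $\tau\le c$. At such a point $x=\pi(z)$:*

(a) *$x\in\mathcal B$, all the $g_i$ vanish, and $\lambda_0,\dots,\lambda_N>0$;*

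(b) *the differentials $dg_1,\dots,dg_N$ are linearly independent;*

(c) *the restriction of $\tau$ to $Z=\{g_1=\dots=g_N=0\}$ has a nondegenerate critical point of index $\mu(z)$.*

**Proof.** Let $x$ be critical, with $\tau(x)\le c$. We first show that all the $\nu_i$ vanish. For $\epsilon=0$ this holds because $\ell_i=1/N$. For $\epsilon>0$, varying only the $s_i$ in (4.1) shows that $\lambda_i\epsilon^2\ell_i-\nu_i$ is independent of $i$. This number is nonnegative, since some $\ell_i$ is positive. It would be negative if some $\nu_i$ were positive.

If $\epsilon=0$, put $\hat{\mathcal M}=\mathcal M$. If $\epsilon>0$, let $\hat{\mathcal M}=\mathcal M\times\mathbb R$ with the metric $\langle\cdot,\cdot\rangle+du^2$. In that case put $\hat x_i=(x_i,\epsilon s_i)$ and $\hat\gamma=(\gamma,\epsilon)$, lift $\alpha_i$ to a geodesic $\hat\alpha_i$ from $\hat x_{i-1}$ to $\hat x_i$, and extend $T$ independently of $u$. In both cases:

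- $g_i=\frac12\langle\hat\alpha_i',\hat\alpha_i'\rangle$;
- for fixed $\tau$, each inner vertex $\hat x_i$ moves freely in a level set of $T$;
- the future pointing lightlike geodesics $[0,1]\to\hat{\mathcal M}$ from $\hat x_0$ to $\hat\gamma$ are the lifts $\hat z$ of the $z\in\mathcal G$, where $\hat z(s)=(z(s),\epsilon s)$ if $\epsilon>0$;
- $z$ and $\hat z$ have the same conjugate instants, with the same multiplicities.

A vector $\xi\in T_x\mathcal N$ displaces $\hat x_i$ by a vector $\xi_i$, with $\xi_0=0$ and $\xi_N=d\tau(\xi)\hat\gamma'$. The first variation formula gives
$$dg_i(\xi)=\langle\hat\alpha_i'(1),\xi_i\rangle-\langle\hat\alpha_i'(0),\xi_{i-1}\rangle.\tag{4.2}$$
With $\Delta_i=\lambda_i\hat\alpha_i'(1)-\lambda_{i+1}\hat\alpha_{i+1}'(0)$, equation (4.1) therefore reads
$$\big(\lambda_0+\lambda_N\langle\hat\alpha_N'(1),\hat\gamma'\rangle\big)\,d\tau(\xi)+\sum_{i=1}^{N-1}\langle\Delta_i,\xi_i\rangle=0.\tag{4.3}$$

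Taking $d\tau(\xi)=0$, we see that each $\Delta_i$ is a multiple of the timelike vector $\nabla T$. On the other hand, $\lambda_i\ge0$, and $\lambda_i=0$ unless $\hat\alpha_i$ is lightlike. So $\Delta_i$ is the difference of two vectors that are future lightlike or zero, which gives $\langle\Delta_i,\Delta_i\rangle\ge0$. Hence
$$\Delta_1=\dots=\Delta_{N-1}=0,\qquad\lambda_0=-\lambda_N\langle\hat\alpha_N'(1),\hat\gamma'\rangle.\tag{4.4}$$

By (4.4), if one of $\lambda_0,\dots,\lambda_N$ vanished, all would. So all are positive, and all the $g_i$ vanish. Normalize $\sum_{i=1}^N1/\lambda_i=1$, and run through $\hat\alpha_i$ in time $1/\lambda_i$. By (4.4) the result is an unbroken lightlike geodesic $\hat z$ on $[0,1]$. Let $\bar s_i$ be the instant at which it passes through $\hat x_i$. If $\epsilon>0$, its last coordinate is $\epsilon s$, so $s_i=\bar s_i$ and $\ell_i>0$. This proves (a) and shows that $x=\pi(z)$.

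Conversely, let $z\in\mathcal G$ with $\tau(z)\le c$. By (F1), the sides of $\pi(z)$ are arcs $z|_{[\bar s_{i-1},\bar s_i]}$. Then (4.4) holds with $\lambda_i=1/(\bar s_i-\bar s_{i-1})$ and a positive $\lambda_0$. So $\pi(z)$ is critical, and the construction above recovers $z$.

For (b), consider (4.3) with $\lambda_0=0$ and arbitrary real $\lambda_1,\dots,\lambda_N$. Each $\Delta_i$ is a multiple both of $\nabla T$ and of the lightlike vector $\hat z'(\bar s_i)$, so it vanishes. Then (4.3) gives $\lambda_N=0$, and successively all the $\lambda_i$ vanish.

For (c), note that by (4.2) a vector $\xi$ is tangent to $Z$ exactly when $\langle\hat z'(\bar s_i),\xi_i\rangle=0$ for all $i$. For $i=N$ this forces $d\tau(\xi)=0$. Since $dT(\hat z')>0$, we obtain
$$T_xZ=\bigoplus_{i=1}^{N-1}\big(\hat z'(\bar s_i)^\perp\cap\ker dT\big)\ \cong\ \bigoplus_{i=1}^{N-1}E_{\bar s_i},\tag{4.5}$$
where $E$ is the bundle of (F3) along $\hat z$.

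The function $\lambda_0\tau+\sum\lambda_ig_i$ is critical at $x$ on all of $\mathcal N$, and it equals $\lambda_0\tau$ on $Z$. On the level set of $\tau$ through $x$ it equals, up to a constant, the action $\frac12\int_0^1\langle\dot y,\dot y\rangle\,ds$ of the broken geodesic $y$ that passes through the vertices at the fixed instants $\bar s_i$. As $T_xZ$ is tangent to this level set, the second variation formula gives
$$\lambda_0\operatorname{Hess}(\tau|_Z)[\xi,\xi]=I(\zeta_\xi,\zeta_\xi).$$
Here $\zeta_\xi$ is the broken Jacobi field with $\zeta_\xi(\bar s_i)=\xi_i$. The function $\langle\zeta_\xi,\hat z'\rangle$ is affine between consecutive instants $\bar s_i$ and vanishes at them. So $\zeta_\xi$ defines a section of $E$.

By (4.5), every piecewise smooth section of $E$ that vanishes at $0$ and $1$ is uniquely the sum of some $\zeta_\xi$ and a section that vanishes at all the $\bar s_i$. The two summands are $I$-orthogonal, by integration by parts. On sections of the second kind $I$ is positive definite, by (F3) applied to each chord. Hence the Hessian has the same index and nullity as $I$. By (F3) and assumption 1), these are $\mu(z)$ and $0$. $\square$

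## 5. The Morse Relations

Homology is singular homology with coefficients in $\mathcal K$.

**Lemma 5.1.** *The set $\mathcal D\cap\{\tau\le c\}$ is compact and contains finitely many critical points. There is a $C^1$ vector field $V$ on $\mathcal N$ that vanishes at the critical points, satisfies $d\tau(V)<0$ at the other points of $\mathcal D$, and has a forward flow preserving $\mathcal D\cap\{\tau\le c\}$. For every $b\le c$, the inclusion $\mathcal B^b\subset\mathcal D^b$ is a homotopy equivalence.*

**Proof.** At a noncritical point of $\mathcal D$, zero is not in the convex hull of $d\tau$ and the differentials of the active constraints. So there is a vector on which all of them are negative. Moving in its direction lowers $\tau$ and enters $\mathcal B$. Since the critical points with $\tau\le c$ lie in $\mathcal B$, the set $\mathcal D\cap\{\tau\le c\}$ is the closure of $\mathcal B\cap\{\tau\le c\}$. It is compact by Proposition 3.1.

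The critical set is closed, as one sees by normalizing the multipliers to have sum $1$. Its points with $\tau\le c$ are isolated in $\{\tau\le c\}$, by Proposition 4.1(a) and (c). Hence they are finite in number.

Extend each of the vectors above to a local $C^1$ field. On a small neighborhood, this field is still negative on $d\tau$ and on the differentials of the active constraints. Such a neighborhood contains no critical point. Take countably many nonnegative cutoff functions, supported in such neighborhoods, whose positivity sets cover the noncritical points of $\mathcal D$. Let $V$ be the sum of the cut-off fields, with positive coefficients so small that the series converges in $C^1$.

A nonconstant orbit of $V$ that starts in $\mathcal D\cap\{\tau\le c\}$ enters at once the set where all the constraints are strict. It cannot leave that set, because at a first exit time an active constraint would have nonnegative derivative. By compactness, the flow $\varphi_\sigma$ is defined there for all $\sigma\ge0$. It preserves $\mathcal D^b$ and $\mathcal B^b$, and $\varphi_1(\mathcal D^b)\subset\mathcal B^b$. So $\varphi_1$ is a homotopy inverse of the inclusion. $\square$

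**Proposition 5.2.** *Let $0\le\kappa<c$, and suppose that no $z\in\mathcal G$ has arrival time in $]\kappa,c[$. Then $\dim H_q(\mathcal L^c,\mathcal L^\kappa)$ is the number of $z\in\mathcal G$ with $\tau(z)=\kappa$ and $\mu(z)=q$.*

**Proof.** The maps $\mathcal L^b\to\mathcal C^b\leftarrow\mathcal B^b\to\mathcal D^b$ are homotopy equivalences for $b=\kappa$ and $b=c$, and they commute with the inclusions of sublevels. By the five lemma, it suffices to compute $H_q(\mathcal D^c,\mathcal D^\kappa)$.

Let $x=\pi(z)$ be a critical point with $\tau(x)=\kappa$, and put $\mu=\mu(z)$. By Proposition 4.1 there are $C^2$ coordinates $(a,y_-,y_+)$ centered at $x$, with $a_i=-g_i$ and $y_-\in\mathbb R^\mu$, such that near $x$:

- $\mathcal D=\{a_1,\dots,a_N\ge0\}$;
- $\partial\tau/\partial a_i>0$, since its value at $x$ is $\lambda_i/\lambda_0$;
- on $\{a=0\}$, the Hessian of $\tau$ is negative definite in $y_-$ and positive definite in $y_+$.

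By the implicit function theorem, for small $y_-$ the convex function $y_+\mapsto\tau(0,y_-,y_+)$ has its minimum at a point $\psi(y_-)$. The map $\psi$ is of class $C^1$, and $\psi(0)=0$. The minimum value is at most $\tau(0,y_-,0)$, which is less than $\kappa$ when $y_-\ne0$. Replace the coordinate $y_+$ by $y_+-\psi(y_-)$. In a small open coordinate ball $O_x$ we then have:

(i) on $\mathcal D\cap O_x$, the function $\tau$ does not increase when we scale first $a$, and then $y_+$, down to $0$;

(ii) $\tau(0,y_-,0)<\kappa$ for $y_-\ne0$.

Choose these balls disjoint, contained in $\{\tau<c\}$, and containing no critical points other than their centers. Let $\chi\ge0$ be a sum of radially nonincreasing $C^1$ bump functions, one compactly supported in each ball and equal to $1$ near its center. On $\mathcal D\cap\operatorname{supp}d\chi$, the function $d\tau(V)$ is negative and bounded away from zero. So for small $\eta>0$, the function $f=\tau-\eta\chi$ satisfies $df(V)<0$ at all noncritical points of $\mathcal D$.

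Put $\mathcal D'=\mathcal D\cap\{f<\kappa\}$. Then $\mathcal D^\kappa\subset\mathcal D'\subset\mathcal D^c$. The set $\mathcal D'$ is preserved by the forward flow and contains all the critical points of $\mathcal D^c$. For each $b<c$, the function $df(V)$ is therefore bounded above by a negative constant on the compact set $\mathcal D\cap\{\tau\le b,\ f\ge\kappa\}$. It follows that the flow carries every compact subset of $\mathcal D^c$ into $\mathcal D'$ in finite time. Thus $H_*(\mathcal D^c,\mathcal D')=0$, and by excision
$$H_q(\mathcal D^c,\mathcal D^\kappa)\cong H_q(\mathcal D',\mathcal D^\kappa)\cong\bigoplus_xH_q(\mathcal D'\cap O_x,\ \mathcal D^\kappa\cap O_x).$$

The deformation in (i) increases neither $\tau$ nor $f$. By (ii), and because $f(x)<\kappa=\tau(x)$, it retracts the last pair onto a $\mu$-dimensional ball and that ball minus its center. The homology of this pair is $\mathcal K$ in degree $\mu$ and zero in all other degrees. $\square$

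**Proof of Theorem 1.2.** The number $c>0$ was arbitrary. By Proposition 4.1 and Lemma 5.1, each sublevel of $\tau$ contains finitely many geodesics. Choose a sequence $0=b_0<b_1<\cdots$ that tends to $+\infty$ and includes all their arrival times, and put $L_n=\mathcal L^{b_n}$.

Then $L_0=\emptyset$, and the open sets $L_n$ exhaust $\mathcal L$. So $H_q(\mathcal L)$ is the direct limit of the $H_q(L_n)$. By Proposition 5.2, each $H_q(L_n)$ is finite dimensional, and the number of geodesics of index $q$ is
$$m_q=\sum_n\dim H_q(L_{n+1},L_n).$$

Let $k_{q,n}$ and $e_{q,n}$ be the dimensions of the kernel and cokernel of $H_q(L_n)\to H_q(L_{n+1})$. Put $S_q=\sum_nk_{q,n}$ and $S_{-1}=0$. The exact sequences of the pairs $(L_{n+1},L_n)$ give
$$m_q=\sum_ne_{q,n}+S_{q-1}.$$
Counting dimensions gives, for every $j$,
$$\sum_{n<j}e_{q,n}=\dim H_q(L_j)+\sum_{n<j}k_{q,n}.$$

If $S_q<+\infty$, the maps $H_q(L_n)\to H_q(L_{n+1})$ are eventually injective, so $\dim H_q(L_j)\to\dim H_q(\mathcal L)$. If $S_q=+\infty$, then $\sum_ne_{q,n}=+\infty$. In both cases $\sum_ne_{q,n}=\dim H_q(\mathcal L)+S_q$. Therefore
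$$m_q=\dim H_q(\mathcal L)+S_q+S_{q-1}\qquad\text{for all }q\ge0,$$
which is (1.2) with $S(r)=\sum_{q\ge0}S_qr^q$. $\square$
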